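\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Le}{\mathbb{L}}
\newcommand{\G}{\mathbb{G}}
\DeclareMathOperator{\Fix}{Fix}

\title{Bounding the degree of $\K$-uniruledness\\ of the non-properness set: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jelonek and Laso\'n proved that the non-properness set of a generically finite polynomial map $\K^n\to\K^m$ of degree $d$, for $\K=\C$ or $\R$, is covered by parametric curves of degree at most $d-1$. They also bounded this degree for maps defined on a $\K$-uniruled set. In Section \ref{rc} we prove both results, over both fields, in one page and with no tool beyond the Bolzano--Weierstrass theorem. In Section \ref{pos} we carry the same argument over to every algebraically closed field. As a by-product we obtain three conjectures from Laso\'n's thesis. In Section \ref{fix} we reprove that the fixed points of a unipotent group form a $\K$-uniruled set.
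\end{abstract}

\section{Introduction}

Our goal is a simpler proof of the main result of Laso\'n's thesis \cite{la}, the bound on the degree of $\K$-uniruledness of the set $S_f$ of points at which a polynomial map $f$ is not proper. The field $\K$ is either $\R$ or an algebraically closed field of any characteristic. Definitions are recalled in Section \ref{prel}. We prove the bound in the following form.

\begin{theorem}\label{A}
If a polynomial map $f:\K^n\to\K^m$ of degree $d$ is generically finite, then $S_f$ is covered by parametric curves of degree at most $d-1$.
\end{theorem}

\begin{theorem}\label{B}
Suppose that $X\subset\K^n$ is an affine variety (for $\K=\R$, a closed semialgebraic set) covered by parametric curves of degree at most $d_1$. If a polynomial map $f:X\to\K^m$ of degree $d_2$ is generically finite, then $S_f$ is covered by parametric curves of degree at most $d_1d_2$.
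\end{theorem}

Jelonek introduced the set $S_f$ and showed that it is $\K$-uniruled \cite{je93,je10}. Over algebraically closed fields of characteristic zero both theorems are due to Jelonek and Laso\'n, and so is Theorem \ref{A} over $\R$ (\cite[Chapter 2]{la}, \cite{jl18}). In the real case of Theorem \ref{B} they obtained $2d_1d_2$. In positive characteristic they obtained $d$ in Theorem \ref{A} (see also \cite{jl19}) and left Theorem \ref{B} open. These three missing cases are conjectured in \cite[Section 2.5]{la}.

From their proof we keep the idea of rescaling the images of curves and passing to a limit, which is akin to the Brody--Zalcman reparametrization. Two observations replace the rest.

\begin{enumerate}
\item They use lines through a fixed point, get a limit of degree at most $d$, and lower this bound with Rouch\'e's theorem. We use lines \emph{parallel to a direction in which $f$ fails to be proper}. It is classical that the leading form of $f$ vanishes in such a direction. So the images of these lines have degree at most $d-1$ from the start.
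\item For Theorem \ref{B} they replace $X$ by a cylinder $\K\times W$. This may enlarge $S_f$, and the way back requires the purity of $S_f$ over $\C$, and resolution of indeterminacy, trees of divisors and L\"uroth's theorem over $\R$. We stay on $X$ and \emph{normalize the curves in the source as well}. This shows at once that the limit curve lies in $S_f$.
\end{enumerate}

None of the results of \cite{la,jl09,jl18,jl19} is used in our proofs.

\section{The set $S_f$ and parametric curves}\label{prel}

Below $X\subset\K^n$ is an affine variety, possibly reducible, or a closed semialgebraic set if $\K=\R$. The map $f=(f_1,\dots,f_m):X\to\K^m$ is polynomial, and its degree is $\max_i\deg f_i$.

\begin{definition}\label{cover}
A \emph{parametric curve} in a set $S\subset\K^n$ \emph{through} $x$ is a non-constant polynomial map $\gamma:\K\to S$ with $\gamma(0)=x$. The set $S$ is \emph{covered by parametric curves of degree at most $D$} if there is such a curve of degree at most $D$ through each of its points. We allow $S$ to be empty. If this holds for some $D$, then $S$ is \emph{$\K$-uniruled}.
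\end{definition}

In the language of \cite{la,jl18}, such a set has \emph{degree of $\K$-uniruledness at most $D$} (see Remark \ref{comp}).

\begin{definition}\label{gf}
The map $f$ is \emph{generically finite} if the points which are isolated in their fibers form a dense subset of $X$.
\end{definition}

For algebraically closed $\K$ we use the Zariski topology and get the usual notion: the function field of each component of $X$ is algebraic over $\K(f_1,\dots,f_m)$. The subset in question is Zariski open, so for $\K=\C$ it is also dense in the classical topology. For $\K=\R$ we use the classical topology (see Example \ref{umbrella}). When $X=\R^n$, the condition says that the Jacobian matrix of $f$ has rank $n$ somewhere.

\begin{definition}
For $\K=\R$ or $\C$, a point $y\in\K^m$ belongs to $S_f$ if each of its neighborhoods has unbounded preimage. Equivalently, there are $x_k\in X$ with $x_k\to\infty$ and $f(x_k)\to y$.

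For algebraically closed $\K$, a point $y\in\K^m$ lies outside $S_f$ if $f$ is finite over a neighborhood of $y$. That is, for some polynomial $h$ with $h(y)\neq0$, the ring $\K[X][1/h(f)]$ is integral over $\K[f][1/h(f)]$.
\end{definition}

In either sense $S_f$ is clearly closed. The two definitions are well known to agree over $\C$, and we prove the theorems for each of them.

\section{A complex and real field case}\label{rc}

Here $\K=\C$ or $\R$. For a polynomial map $p$ in one variable, $\|p\|$ denotes the largest modulus of its coefficients. Points are regarded as constant maps.

\begin{proposition}\label{key}
Let $f:X\to\K^m$ be generically finite, and let $e,D$ be non-negative integers. Suppose that through each point of $X$ there is a parametric curve $\gamma$ in $X$ with $\deg\gamma\le e$ and $\deg(f\circ\gamma)\le D$. Then $S_f$ is covered by parametric curves of degree at most $D$.
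\end{proposition}

\begin{proof}
Given $y\in S_f$, take $x_k\to\infty$ with $f(x_k)\to y$. After moving each $x_k$ slightly, we may assume that it is isolated in its fiber. Let $\gamma_k$ be a curve through $x_k$ as in the hypothesis. Then $p_k=f\circ\gamma_k$ is non-constant, so $\|p_k(\lambda t)-p_k(0)\|$ runs continuously from $0$ to $\infty$ as $\lambda$ does. Replacing $\gamma_k(t)$ by a suitable $\gamma_k(\lambda_kt)$, we get
$$\|p_k-p_k(0)\|=1.$$
Since the degrees are bounded and $p_k(0)\to y$, along a subsequence we have coefficientwise limits
$$p_k\to p,\qquad \gamma_k/\|\gamma_k\|\to g\neq0.$$
Here $\deg p\le D$ and $p(0)=y$. Also $\|p-y\|=1$, so $p$ is non-constant.

As $\|\gamma_k\|\ge\|x_k\|\to\infty$, for every $t$ with $g(t)\neq0$ we have $\gamma_k(t)\to\infty$, while $f(\gamma_k(t))\to p(t)$. Thus $p(t)\in S_f$ for all but finitely many $t$. Since $S_f$ is closed, this holds for all $t$.
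\end{proof}

\begin{proof}[Proof of Theorem \ref{A} for $\K=\C,\R$]
We may assume that $S_f\neq\emptyset$. Take $x_k\to\infty$ with $f(x_k)$ bounded, and pass to a subsequence so that $x_k/\|x_k\|\to u\neq0$. If $F$ is the homogeneous part of $f$ of degree $d$, then
$$F(u)=\lim_{k\to\infty}f(x_k)/\|x_k\|^d=0.$$
For every $x\in\K^n$ the coefficient of $t^d$ in $f(x+tu)$ is $F(u)$. So Proposition \ref{key} applies to the lines $\gamma(t)=x+tu$, with $e=1$ and $D=d-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B} for $\K=\C,\R$]
Apply Proposition \ref{key} with $e=d_1$ and $D=d_1d_2$.
\end{proof}

\begin{remark}
For a cylinder $X=\K\times W$, the lines $t\mapsto(s+t,w)$ give the bound $\max_i\deg_tf_i$, which also appears in \cite[Sections 2.2, 2.3]{la}.
\end{remark}

\section{A field of arbitrary characteristic case}\label{pos}

Now $\K$ is any algebraically closed field. We repeat the argument with a generic point instead of a sequence, and with a place instead of the limit.

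Let $\Le\supset\K$ be an algebraically closed field. By a \emph{place} we mean a valuation ring $\mathcal O\supset\K$ of $\Le$ with residue field $\K$. We call the elements of $\mathcal O$ \emph{bounded} and write $\lim:\mathcal O\to\K$ for the residue map. Both notions apply to vectors and polynomials coefficientwise. We need the following textbook facts \cite[Chapter 5, in particular 5.18--5.21]{am}.
\begin{enumerate}
\item[(P1)] The ring $\mathcal O$ is integrally closed in $\Le$. If $c$ is unbounded, then $1/c$ is bounded and $\lim 1/c=0$.
\item[(P2)] Every non-zero vector $v$ over $\Le$ has a coordinate $c\neq0$ such that $v/c$ is bounded. Then $\lim v/c\neq0$.
\item[(P3)] Every $\K$-algebra homomorphism from a subalgebra of $\Le$ to $\K$ is the restriction of $\lim$ for some place.
\end{enumerate}

For irreducible $X$, a point $x\in X(\Le)$ is \emph{generic} if evaluation at $x$ embeds $\K[X]$ in $\Le$. The first lemma is a form of the valuative criterion of properness.

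\begin{lemma}\label{crit}
Let $X$ be irreducible and $x\in X(\Le)$. Suppose that for some place
$$x\text{ is unbounded},\qquad f(x)\text{ is bounded},\qquad\lim f(x)=y.$$
Then $y\in S_f$. Conversely, if $x$ is generic and $y\in S_f$, then such a place exists.
\end{lemma}

\begin{proof}
Suppose $y\notin S_f$, and take $h$ as in the definition. Then $h(f(x))$ is a unit of $\mathcal O$. So the coordinates of $x$ are integral over $\mathcal O$, hence bounded, a contradiction.

Conversely, let $x$ be generic and $y\in S_f\subset\overline{f(X)}$. Let $(A,\mathfrak m)$ be the localization of $\K[f(x)]$ at $y$. Some coordinate $z$ of $x$ is not integral over $A$, for otherwise a common denominator $h$ would show that $y\notin S_f$. The ideal $(\mathfrak m,1/z)$ of $A[1/z]$ is proper. Indeed, a relation
$$1=a_0+a_1/z+\dots+a_r/z^r,\qquad a_0\in\mathfrak m,\quad a_i\in A,$$
multiplied by $z^r/(1-a_0)$ would be an integral equation for $z$. The quotient by this ideal is therefore $\K$, and (P3) gives the required place.
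\end{proof}

The second lemma is the rescaling step.

\begin{lemma}\label{resc}
Fix a place. If $p\in\Le[t]^m$ is non-constant and $p(0)$ is bounded, then for some $\lambda\in\Le^*$ the map $p(\lambda t)$ is bounded and has a non-constant limit.
\end{lemma}

\begin{proof}
For $j\ge1$ write the coefficient of $t^j$ in the $i$-th coordinate of $p$ as $(b_{ij})^j$. Take $\lambda=1/c$, where $c$ is given by (P2) for the vector $(b_{ij})$. The new coefficients $(b_{ij}/c)^j$ are bounded, and one of them is $1$.
\end{proof}

The third lemma provides a curve through a generic point. It uses the space of curves, as in \cite{st} and \cite[Chapter 1]{la}.

\begin{lemma}\label{gen}
Let $X$ be irreducible. Suppose that through each point of a dense subset of $X$ there is a parametric curve $\gamma$ in $X$ with $\deg\gamma\le e$ and $\deg(f\circ\gamma)\le D$. Then, for some $\Le$, there is a parametric curve in $X(\Le)$ through a generic point which satisfies the same bounds.
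\end{lemma}

\begin{proof}
The curves in question form a locally closed subset of the space of coefficients. One of its irreducible components $V$ dominates $X$ under $\gamma\mapsto\gamma(0)$. Let $\Le$ be the algebraic closure of $\K(V)$, and take the curve whose coefficients are the coordinate functions of $V$.
\end{proof}

\begin{proposition}\label{key2}
Proposition \ref{key} holds over every algebraically closed field.
\end{proposition}

\begin{proof}
The set $S_f$ is the union of the sets $S_{f|Z}$ over the components $Z$ of $X$. A curve through a point lying on only one component stays in that component. So we may assume that $X$ is irreducible and satisfies the hypothesis of Lemma \ref{gen}. Let $\gamma$ be the resulting curve, and put $x=\gamma(0)$.

As $x$ is generic, substitution of $\gamma$ embeds $\K[X]$ in $\Le[t]$. Hence the coordinates of $\gamma$ are algebraic over $\K(f\circ\gamma)$. They are not all algebraic over $\Le$, so $f\circ\gamma$ is non-constant.

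Given $y\in S_f$, choose a place by Lemma \ref{crit}. By Lemma \ref{resc}, after rescaling $t$, the limit $p=\lim f\circ\gamma$ exists and is non-constant. Clearly $\deg p\le D$ and $p(0)=y$. By (P2) there is $c$ with $\gamma/c$ bounded and $g=\lim\gamma/c\neq0$. Since $x$ is unbounded, so is $c$. Thus $\gamma(t)$ is unbounded for every $t\in\K$ with $g(t)\neq0$, and Lemma \ref{crit} gives $p(t)\in S_f$ for these $t$. Since $S_f$ is closed, $p(\K)\subset S_f$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B} for algebraically closed $\K$]
Theorem \ref{B} is the case $e=d_1$, $D=d_1d_2$ of Proposition \ref{key2}.

For Theorem \ref{A} assume $S_f\neq\emptyset$. Lemma \ref{crit} gives a place and an unbounded $x\in\Le^n$ with $f(x)$ bounded. Put $u=\lim x/c\neq0$ as in (P2). Then $c$ is unbounded, so the part $F$ of $f$ of degree $d$ satisfies $F(u)=\lim f(x)/c^d=0$. Now apply Proposition \ref{key2} to the lines parallel to $u$, with $e=1$ and $D=d-1$.
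\end{proof}

\begin{remark}\label{comp}
For an affine variety, \cite{la} asks that each irreducible component $Z$ be covered by curves of degree at most $D$ lying in $Z$. This follows from Definition \ref{cover}. Indeed, curves through the points of $Z$ on no other component stay in $Z$. So Lemma \ref{gen}, with $f$ the inclusion, gives a curve $\gamma$ of degree at most $D$ through a generic point of $Z$. For any $a\in Z$, (P3) gives a place with $\lim\gamma(0)=a$, and Lemma \ref{resc} gives the required curve in $Z$ through $a$.
\end{remark}

\section{Fixed points of a unipotent group}\label{fix}

The field $\K$ is still algebraically closed. Lemma \ref{resc} also yields the theorem of Jelonek and Laso\'n on fixed points (\cite{jl09}, \cite[Section 3.2]{la}). Their proof goes through the non-properness set of a map from a surface. We keep only their reduction to the additive group $\G_a$.

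\begin{theorem}
Suppose that a connected unipotent group $\G$ acts on an affine variety $X$, non-trivially on each irreducible component. Then $\Fix(\G)$ is $\K$-uniruled.
\end{theorem}

The assumption on components excludes examples such as the disjoint union of a line and a fixed point.

\begin{proof}
We may assume that $X$ is irreducible. First let $\G=\G_a$ and $a\in\Fix(\G)$. Take a generic point $x$ of $X$ and, by (P3), a place with $\lim x=a$. The orbit map $t\mapsto t\cdot x$ is non-constant. By Lemma \ref{resc}, for some $\lambda$ the map $p(t)=(\lambda t)\cdot x$ has a non-constant limit $q$. This is a parametric curve in $X$ through $a$, and its degree is bounded independently of $a$.

If $\lambda$ were bounded, then $q(t)=(t\lim\lambda)\cdot a=a$ would be constant. So $\lim1/\lambda=0$. For $s,t\in\K$ the identity $s\cdot p(t)=p(t+s/\lambda)$ now gives $s\cdot q(t)=q(t)$ in the limit. Hence $q(\K)\subset\Fix(\G)$.

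In general we use induction on $\dim\G$. Take a closed connected normal subgroup $N$ with $\G/N\cong\G_a$. If $N$ acts trivially, we are in the case above. Otherwise $\Fix(N)$ is $\K$-uniruled, and $\G/N$ acts on each of its components. Let $a\in\Fix(\G)$. If the action is non-trivial on some component containing $a$, apply the case of $\G_a$ to that component. If not, every parametric curve in $\Fix(N)$ through $a$ lies in $\Fix(\G)$.
\end{proof}

\section{Remarks}

The thesis does not spell out the meaning of generic finiteness over $\R$. The proofs in \cite{jl18} use that the infinite fibers cover a nowhere dense set, which implies the condition in Definition \ref{gf}. Zariski density would not be enough for any bound.

\begin{example}\label{umbrella}
The Cartan umbrella $X=\{z(x^2+y^2)=x^3\}\subset\R^3$ is an irreducible cone, so it is covered by lines. Off the $z$-axis we have $|z|\le|x|$, and the map $f=(x,y)$ is injective there. The $z$-axis is contracted to the origin. Hence $S_f$ is a single point.
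\end{example}

As noted in \cite{la}, the map $(x_1,x_1x_2,\dots,x_1x_n)$ attains the bound of Theorem \ref{A} for $d=2$. Our proof uses only the leading form of $f$, which prompts the following.

\begin{question}
For which $d\ge3$ is the bound $d-1$ in Theorem \ref{A} attained?
\end{question}

\end{document}
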